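\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short Proofs of Lower Bounds for the\\ Smoothed Number of Pareto Optimal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2010, Brunsch and R\"oglin constructed knapsack instances with $n$ objects, $d$ random profits per object and maximum density~$\phi$ whose Pareto sets have expected size $\Omega((n\phi)^{(d-\log_2 d)(1-\Theta(1/\phi))})$, and $\Omega(n^2\phi^{1-\Theta(1/\phi)})$ if $d=1$, as long as $\phi$ is not exponentially large. The first bound was later raised to $\Omega(n^{d-1.5}\phi^d)$ with the help of geometric probability.

We give short, self-contained proofs of both theorems. For $d\ge2$ we write down an instance with $\Omega((n\phi)^d)$ solutions and check with one inequality that all of them are Pareto optimal, whatever the random profits are. For $d=1$ a volume argument gives $\Omega(n^2\phi)$. The two arguments combine to give $\Omega(n^{d+1}\phi^d)$.
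\end{abstract}

\section{Introduction}

An optimization problem with several objectives rarely has a single best solution. One solution \emph{dominates} another if it is at least as good in every objective and better in some. The solutions dominated by no other are \emph{Pareto optimal} and form the \emph{Pareto set}. This paper is about how large that set can remain after the input has been perturbed at random.

\paragraph{Knapsack Problem with Groups}

We use the setting of Brunsch and R\"oglin~\cite{BR10}. Each of $n$ objects has a weight and a profit vector in~$\R^d$. The objects are partitioned into groups, and each group comes with a list of allowed subsets. A \emph{solution} is a set~$X$ of objects that meets every group in an allowed subset. Its total weight $w(X)$ is to be minimized, and the coordinates $p(X)_1,\ldots,p(X)_d$ of its total profit $p(X)$ are to be maximized. Inequalities between vectors are meant coordinatewise.

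\paragraph{Smoothed Analysis}

Smoothed analysis is due to Spielman and Teng~\cite{ST04}, and the version used here to Beier and V\"ocking~\cite{BV04}. An adversary fixes the solutions and the weights. For each of the $nd$ profits, the adversary only names a density on $[-1,1]$ that is bounded by $\phi\ge1$. The profits are drawn independently, and we ask for the expected size of the Pareto set.

As in~\cite{BR10}, we only need uniform distributions on subintervals of $[0,1]$. Since scaling does not affect domination, we measure profits in units of $1/\phi$ throughout. So our task is to assign to every profit \emph{a subinterval of $(0,\phi]$ of length at least~$1$}, from which it is drawn uniformly. Constants in asymptotic notation may depend on~$d$, but not on $n$ or~$\phi$.

\paragraph{Previous Work}

For $d=1$, Beier and V\"ocking~\cite{BV04} proved a lower bound of $\Omega(n^2)$, and Beier, R\"oglin, and V\"ocking~\cite{BRV07} an upper bound of $O(n^2\phi)$. For general~$d$, Moitra and O'Donnell~\cite{MO10} proved $O(n^{2d}\phi^{d(d+1)/2})$. Brunsch and R\"oglin~\cite{BR15} lowered this to $O(n^{2d}\phi^d)$ for quasiconcave densities.

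The results that we reprove are Theorems 1 and~8 of~\cite{BR10}. They give the lower bounds
\begin{align}
&\Omega\big(\min\{n^2\phi^{1-\Theta(1/\phi)},\,2^{\Theta(n)}\}\big) &&\text{for } d=1, \label{eq:old1}\\
&\Omega\big(\min\{(n\phi)^{(d-\log_2 d)(1-\Theta(1/\phi))},\,2^{\Theta(n)}\}\big) &&\text{for } d\ge2. \label{eq:oldd}
\end{align}
Their proofs repeat a \emph{copy step}, in which new objects of large weight and profit create shifted copies of the Pareto set. These profits outgrow the permitted range, so a \emph{split step} cuts the objects into pieces, which must then be counted. The proof of~\eqref{eq:old1} also invokes the lower bound of~\cite{BV04}.

Goyal and Rademacher~\cite{GR11} started the same process from an instance with $\Omega(n^{d-1.5})$ Pareto optimal solutions. They analyzed that instance through the vertices of zonotopes or, alternatively, through Wendel's theorem on random points in a halfspace. Together with an improved copy step, this led to the bound $\Omega(\min\{n^{d-1.5}\phi^d,2^{\Theta(n)}\})$ of Brunsch, Goyal, Rademacher, and R\"oglin~\cite{BGRR14}. As far as we know, the tight order $n^2\phi$ for $d=1$ also goes back to that work; we do not claim it as new.

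\paragraph{Our Contribution}

Theorems~\ref{thm:bi} and~\ref{thm:multi} imply \eqref{eq:old1} and~\eqref{eq:oldd}, with no loss of $\log_2 d$ or $\Theta(1/\phi)$ in the exponents. Their proofs are independent of each other and use no outside result.

For $d\ge2$, the factor $n^d$ comes from $d$ ordered groups of equally heavy objects, of which a solution takes initial segments. No profit ever leaves the permitted range. Hence there is no split step, no recurrence to solve and no geometric starting instance. For $d=1$, one volume argument yields both $n^2$ and~$\phi$. It needs no groups and contains the bound of~\cite{BV04} as the case $\phi=1$. Corollary~\ref{cor:both} combines the two proofs into the bound $\Omega(n^{d+1}\phi^d)$, which we have not seen in the literature.

Several ingredients are borrowed. The weights $2^i$ with uniform profits are from~\cite{BV04}. Geometrically growing profits, and objects with one large and $d-1$ small profits, are from~\cite{BR10}. The lower levels of our multi-criteria instance are a form of their copy step, and the full factor $\phi^d$ was first drawn from such steps in~\cite{BGRR14}. Equal weights are used in~\cite{GR11}. Studying the best solution beyond a threshold while one coefficient is left unrevealed is familiar from upper bounds such as~\cite{BRV07}.

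\section{The Bi-criteria Case}

For one profit, the ordinary knapsack problem suffices.

\begin{theorem}\label{thm:bi}
Let $d=1$, $n\ge3$, $\phi\ge1$ and $m=\lfloor n/3\rfloor$. There is an instance with $n$ objects and maximum density~$\phi$, in which every set of objects is a solution, whose Pareto set has expected size at least
\[ \frac{m^2}{4}\cdot\min\{\phi,2^m\}=\Omega\big(\min\{n^2\phi,\,2^{n/3}\}\big). \]
\end{theorem}

We find Pareto optimal solutions by emptying a full knapsack greedily. We describe this for arbitrary~$d$, which costs nothing and is used in Corollary~\ref{cor:both}.

Let the objects $a_1,\ldots,a_n$ have weights $2^1,\ldots,2^n$ and positive profit vectors $p_1,\ldots,p_n$. The \emph{scan} with budget $z\in\R^d_{\ge0}$ visits $a_n,\ldots,a_1$ in this order. If $p_i$ is at most the remaining budget, it discards~$a_i$ and subtracts $p_i$ from the budget. Otherwise it keeps~$a_i$. Let $A(z)$ be the set of kept objects.

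Each object outweighs all objects of smaller index together, so the discarded objects form the unique heaviest set of profit at most~$z$. Thus $A(z)$ is the unique lightest set of profit at least $p_1+\dots+p_n-z$. In particular, $A(z)$ is Pareto optimal. We count these solutions by looking at budgets that are used up exactly.

\begin{lemma}\label{lem:volume}
Let $p_1,\ldots,p_m$ be independent and uniform in $(0,\alpha]^d$, and let $p_{m+1},\ldots,p_n$ be fixed. Let $Z\subseteq\R^d_{\ge0}$ be a box such that, for every $z\in Z$, the scan reaches $a_m$ with a remaining budget in $[0,\alpha]^d$. Then $\{A(z):z\in Z\}$ has expected size at least $m\cdot\vol(Z)/\alpha^d$.
\end{lemma}

\begin{proof}
Fix $t\le m$ and condition on all profit vectors except~$p_t$. For $D\subseteq\{a_{t+1},\ldots,a_n\}$, let $Z_D$ be the set of budgets in~$Z$ for which the scan has discarded exactly~$D$ when it reaches~$a_t$. These sets partition~$Z$ and do not depend on~$p_t$.

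The remaining budget never grows, so $Z_D-p(D)\subseteq[0,\alpha]^d$. Hence the budget $p(D)+p_t$ lies in~$Z_D$ with probability $\vol(Z_D)/\alpha^d$. If it does, the scan with this budget discards~$D$, then~$a_t$, and then nothing more. Sum over~$D$: in expectation, at least $\vol(Z)/\alpha^d$ of the solutions $A(z)$ with $z\in Z$ have $a_t$ as their lightest missing object. Now sum over~$t$.
\end{proof}

It remains to choose the heavy objects so that they nearly exhaust every budget in a long interval.

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Put $c_i=\min\{2^{i-1},\phi-1\}$ and $\alpha=1+c_1=\min\{2,\phi\}$. Draw $p_1,\ldots,p_m$ from $(0,\alpha]$, and draw $p_{m+i}$ from $(c_i,c_i+1]$ for $1\le i\le n-m$. Write $Q_i=p_{m+1}+\dots+p_{m+i}$, with $Q_0=0$. Summing $c_{l+1}-c_l\le c_l$ over $l<i$ gives
\[ p_{m+i}\le 1+c_i\le\alpha+\sum_{l<i}c_l\le\alpha+Q_{i-1}. \]
For any budget in $Z=[0,Q_{n-m}]$, the scan reaches $a_{m+i}$ with at most $\alpha+Q_i$ left. This is clear for $i=n-m$, and it passes from $i$ to $i-1$: either the budget drops by~$p_{m+i}$, or it was already less than $p_{m+i}\le\alpha+Q_{i-1}$.

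The case $i=0$ lets us apply Lemma~\ref{lem:volume} conditionally on $p_{m+1},\ldots,p_n$. So the Pareto set has expected size at least $m\cdot\mathbf{E}[Q_{n-m}]/2$. There are at least $m$ indices $i$ with $m<i\le n-m$, and each has $\mathbf{E}[p_{m+i}]=c_i+\frac12\ge\frac12\min\{\phi,2^m\}$.
\end{proof}

\section{The Multi-criteria Case}

With two or more profits, no probabilistic argument is needed.

\begin{theorem}\label{thm:multi}
Let $d\ge2$ be fixed, $n\ge2d$ and $\phi\ge2d$. There is an instance of the knapsack problem with groups, with at most $n$ objects, $d$ profits and maximum density~$\phi$, that has
\[ \Omega\big(\min\{(n\phi)^d,\,2^{n/2}\}\big) \]
Pareto optimal solutions for every realization of the profits.
\end{theorem}

The assumption $\phi\ge2d$ is also made in the proof in~\cite{BR10}. It is no restriction on~\eqref{eq:oldd}: with $2d/\phi$ as the term $\Theta(1/\phi)$, that bound is trivial for smaller~$\phi$.

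Our instance consists of $d$ counters, one for each profit. Each counter has $L-1$ binary digits and a leading digit that runs from $0$ to~$m$. We will take $2^L$ of order~$\phi$ and $m$ of order~$n$.

Formally, \emph{level} $i\in\{1,\ldots,L\}$ consists of $d$ groups $G_{i,1},\ldots,G_{i,d}$. Each of them has one object if $i<L$, and $m$ objects if $i=L$. Every group is ordered, and its allowed subsets are its initial segments, including the empty one. With $v_i=(2^i-1)d$, each object of $G_{i,j}$ has
\[ \text{weight } (d+1)^{i-1}, \qquad j\text{th profit in } (v_i,v_i+1], \qquad \text{all other profits in } (0,1]. \]
A level $l<L$ has total weight $d(d+1)^{l-1}$ and, in each coordinate, total profit at most $v_l+d=2^ld$. Summing over $l<i$, we see that the set $U_i$ of all objects below level~$i$ satisfies
\begin{equation}\label{eq:below}
w(U_i)<(d+1)^{i-1} \qquad\text{and}\qquad p(U_i)_j\le v_i-d \quad\text{for all } j.
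\end{equation}

\begin{lemma}\label{lem:gap}
If $X\ne Y$ are solutions with $w(Y)\le w(X)$, then $p(X)_j>p(Y)_j+1$ for some~$j$. In particular, every solution is Pareto optimal.
\end{lemma}

\begin{proof}
Let $i$ be the highest level on which $X$ and $Y$ differ, and put $\delta_k=|X\cap G_{i,k}|-|Y\cap G_{i,k}|$ for $k=1,\ldots,d$. These integers are not all zero, because an initial segment is determined by its size. Their sum is non-negative, because one object of level~$i$ outweighs~$U_i$. So the largest of them, say~$\delta_j$, is at least~$1$.

If some $\delta_k$ is negative, then at most $d-1$ are positive. Hence the negative ones have total absolute value at most $(d-1)\delta_j$. This means that $Y\setminus X$ has at most $(d-1)\delta_j$ objects on level~$i$. None of them is in~$G_{i,j}$, so each has $j$th profit at most~$1$. The rest of $Y\setminus X$ lies in~$U_i$. On the other hand, $X\setminus Y$ contains $\delta_j$ objects of~$G_{i,j}$. By~\eqref{eq:below} and $v_i\ge d$,
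\[ p(X)_j-p(Y)_j>\delta_jv_i-(d-1)\delta_j-(v_i-d)=(\delta_j-1)(v_i-d)+\delta_j\ge1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $m=\lfloor n/(2d)\rfloor$ and $L=\min\{m,\lfloor\log_2(\phi/d)\rfloor\}$. Both are at least~$1$. There are $d(L-1+m)\le n$ objects. All profit intervals have length~$1$, and they lie in $(0,\phi]$ because $v_L+1\le2^Ld\le\phi$. The number of solutions is
\[ \big((m+1)\,2^{L-1}\big)^d\ge\Big(\frac{n}{2d}\cdot\min\Big\{\frac{\phi}{4d},\,2^{m-1}\Big\}\Big)^d=\Omega\big(\min\{(n\phi)^d,\,2^{n/2}\}\big), \]
and all of them are Pareto optimal by Lemma~\ref{lem:gap}.
\end{proof}

This completes the proofs of \eqref{eq:old1} and~\eqref{eq:oldd}. The margin of~$1$ in Lemma~\ref{lem:gap} has not been used yet. It leaves room for one more factor of~$n$.

\begin{corollary}\label{cor:both}
Let $d\ge2$ be fixed, $n\ge4d$ and $\phi\ge2d$. There is an instance of the knapsack problem with groups, with at most $n$ objects, $d$ profits and maximum density~$\phi$, whose Pareto set has expected size $\Omega(\min\{n^{d+1}\phi^d,\,2^{n/4}\})$.
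\end{corollary}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. Take the instance of Theorem~\ref{thm:multi} for $k$ objects and multiply its weights, which are integers, by~$2^{k+1}$. Add $k$ freely selectable objects with weights $2^1,\ldots,2^k$ and profit vectors uniform in $(0,1]^d$. Apply Lemma~\ref{lem:volume} to the new objects alone, with $m=k$, $\alpha=1$ and $Z=[0,1]^d$. It gives at least $k$ different sets $A=A(z)$ with $z\in Z$ in expectation. So it suffices to show that $X\cup A$ is Pareto optimal for every such~$A$ and every solution~$X$ of the old instance.

Suppose that $Y\cup B$ dominates $X\cup A$, where $Y$ is an old solution and $B$ is a set of new objects. The new objects weigh less than $2^{k+1}$ in total, so $w(Y)\le w(X)$. Those missing from~$A$ have total profit at most~$z$, so $p(B)_j\le p(A)_j+1$ and therefore $p(X)_j\le p(Y)_j+1$ for all~$j$. Lemma~\ref{lem:gap} forces $Y=X$. But then $B$ dominates $A(z)$, which is impossible.
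\end{proof}

\begin{thebibliography}{BGRR14}

\bibitem[BGRR14]{BGRR14}
Tobias Brunsch, Navin Goyal, Luis Rademacher, and Heiko R\"oglin.
\newblock Lower bounds for the average and smoothed number of Pareto-optima.
\newblock {\em Theory of Computing}, 10(10):237--256, 2014.

\bibitem[BR10]{BR10}
Tobias Brunsch and Heiko R\"oglin.
\newblock Lower bounds for the smoothed number of Pareto optimal solutions.
\newblock arXiv:1012.1163, 2010.

\bibitem[BR15]{BR15}
Tobias Brunsch and Heiko R\"oglin.
\newblock Improved smoothed analysis of multiobjective optimization.
\newblock {\em Journal of the ACM}, 62(1), 2015. arXiv:1111.1546.

\bibitem[BRV07]{BRV07}
Ren\'e Beier, Heiko R\"oglin, and Berthold V\"ocking.
\newblock The smoothed number of Pareto optimal solutions in bicriteria integer optimization.
\newblock In {\em Proc.\ 12th IPCO}, pages 53--67, 2007.

\bibitem[BV04]{BV04}
Ren\'e Beier and Berthold V\"ocking.
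\newblock Random knapsack in expected polynomial time.
\newblock {\em Journal of Computer and System Sciences}, 69(3):306--329, 2004.

\bibitem[GR11]{GR11}
Navin Goyal and Luis Rademacher.
\newblock Lower bounds for the average and smoothed number of Pareto optima.
\newblock arXiv:1107.3876, 2011. Conference version in {\em Proc.\ FSTTCS}, 2012.

\bibitem[MO10]{MO10}
Ankur Moitra and Ryan O'Donnell.
\newblock Pareto optimal solutions for smoothed analysts.
\newblock arXiv:1011.2249, 2010.

\bibitem[ST04]{ST04}
Daniel~A. Spielman and Shang-Hua Teng.
\newblock Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time.
\newblock {\em Journal of the ACM}, 51(3):385--463, 2004.

\end{thebibliography}

\end{document}
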